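# A short proof of Patureau-Mirand's theorem on the characters of Vogel's algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patureau-Mirand proved that the characters of Vogel's algebra $\Lambda$ defined by simple Lie superalgebras are specialisations of a single character, with values in a quotient of the ring of symmetric polynomials in three variables. We give a short proof of the full theorem that uses no computer calculation.

## 1. Introduction

### The theorem

Let $\Lambda=\bigoplus\Lambda_n$ be Vogel's algebra over $\mathbb Q$. Put $S=\mathbb Q[t,s,p]$, where $t,s,p$ are the elementary symmetric functions of $\alpha,\beta,\gamma$, of degrees $1,2,3$.

A simple complex Lie superalgebra $L$ with a nondegenerate even invariant supersymmetric form defines a character $\chi_L:\Lambda\to\mathbb C$. Its Casimir $\Omega$ acts on $L$ as $2t$ and on $L\otimes L$ as $4t-2\Psi$. A triple $(\alpha,\beta,\gamma)$ with sum $t$ is *admissible* if $(\Psi-\alpha)(\Psi-\beta)(\Psi-\gamma)$ vanishes on $S^2L/\mathbb C\Omega$. Multiplying $\Omega$ by $x$ multiplies the triples by $x$ and $\chi_L|_{\Lambda_n}$ by $x^n$.

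Up to order and scale, the admissible triples are Vogel's parameters (see [V] and [PM, §2.2]). In the table, $N=\operatorname{sdim}E$.

| $L$ | form | triple |
|---|---|---|
| $\mathfrak{sl}(E)$, or $\mathfrak{psl}(E)$ if $N=0$ | $\operatorname{str}xy$ | $(-2,2,N)$ |
| $\mathfrak{osp}(E)$ | $\frac12\operatorname{str}xy$ | $(-2,4,N-4)$ |
| the family $D(2,1;a)$ | see §4 | $(-2,2-\epsilon,\epsilon)$, $\epsilon\ne0,2$ |
| $\mathfrak{sl}_2$ | any | $(-t,\beta,2t-\beta)$, $\beta$ arbitrary |
| $G_2,F_4,E_6,E_7,E_8$ | long roots of square length 2 | $\mathbf x(t)$, $t=4,9,12,18,30$ |

Here $\mathbf x(t)=(-2,\,2+t/3,\,2t/3)$. As in [PM], *the list* consists of these algebras together with $G(3)$ and $F(4)$.

**Theorem** ([PM, Théorème 2.1]). *For every $\lambda\in\Lambda_n$ there is $P\in S_n$ such that $\chi_L(\lambda)=P(\alpha,\beta,\gamma)$ for every $L$ in the list and every triple admissible for $L$.*

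To recover the wording of [PM], let $f_L:S\to\mathbb C[x]$ be evaluation at $(\alpha x,\beta x,\gamma x)$, and let $I$ be the intersection of all the kernels. Since $S/I$ embeds in $\prod\mathbb C[x]$, the map $\lambda\mapsto P\bmod I$ is a well-defined graded algebra homomorphism $\Lambda\to S/I$. It is the unique one that induces all the $\chi_L$.

### Previous work

Vogel [V] constructed the characters one family at a time. His formulas give the theorem on an explicit subalgebra, which is not known to be all of $\Lambda$; see the recent account [KS].

The only proof of the full theorem that I know is the one in [PM]. It uses:

- an analysis of six-legged diagrams, completed with Maple;
- Kneissler's computer calculation of $\Lambda$ up to degree 10;
- a filtration indexed by tuples of up to six integers, which produces two disjoint squares in a diagram;
- a calculus of two-coloured diagrams for $F(4)$.

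### What is new

1. Two identities for four-legged diagrams (Lemma 4) replace the six-legged analysis.
2. One square is enough (Proposition 8). The extra vanishing that [PM] obtains from a second square comes here from the outer automorphisms of $\mathfrak{so}_8$ and $\mathfrak{psl}(2|2)$.
3. Consequently the combinatorics reduces to an induction on one integer (Lemma 2), and Kneissler's calculation is not needed.

The algebras $G(3)$ and $F(4)$ are handled by the Duflo–Serganova functor [DS].

From [PM] I keep the plan of treating the infinite families first and then the exceptional algebras in degrees at most 20. The normal form in Lemma 1(c), the exchange argument in Lemma 2 and the comparison in Lemma 3 also adapt ideas of that paper. They are proved here in full.

## 2. Conventions and standard facts

Diagrams are uni-trivalent graphs with numbered legs, taken modulo AS and IHX. "Vertex" means trivalent vertex. A connected diagram with $m$ legs and $\ell$ loops has $m+2\ell-2$ vertices. We write $D*D'$ for gluing along legs.

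Along a cycle, IHX takes the *STU form* $ab-ba=[a,b]$. That is, exchanging two neighbouring spokes changes the diagram by one in which they merge before reaching the cycle.

We use the following facts from [V], and from [BN] for the trace calculus. None of them compares different families.

**(F1)** $\Lambda_n$ consists of the antisymmetric combinations of connected three-legged diagrams with $n$ loops. The algebra $\Lambda$ acts on connected diagrams by insertion at any vertex. Connected one-legged diagrams vanish. Connected diagrams with a vertex and with no legs, respectively two legs, span a free $\Lambda$-module on the theta graph $\theta$, respectively the bubble. Let $\hat t\in\Lambda_1$ be the triangle. Inserting a bubble in an edge of a connected diagram with a vertex multiplies it by $2\hat t$.

Using $\lambda\mapsto\lambda\theta$, we identify $\Lambda_n$ with the span of the closed connected diagrams with $2n+2$ vertices.

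**(F2)** A diagram with $m$ legs defines an invariant $m$-linear form on $L$. The three-legged diagram $\lambda\in\Lambda$ gives $\chi_L(\lambda)\langle[x,y],z\rangle$. The corresponding closed diagram has value $2t\operatorname{sdim}(L)\chi_L(\lambda)$. Also $\chi_L(\hat t)=t$.

**(F3)** *Trace calculus.* For $\mathfrak{gl}(E)$, and for $\mathfrak{osp}(E)$, contracting products of supertraces by $\Omega$ gives a combination of such products. The coefficients are polynomials in $N$ and do not otherwise depend on $E$. In particular this applies to the form defined by a diagram.

**(F4)** For $\lambda\in\Lambda_n$, the characters in the first three rows of the table are given by polynomials
$$\chi_{\mathfrak{sl}}(\lambda)=A\in\mathbb Q[N],\qquad \chi_{\mathfrak{osp}}(\lambda)=B\in\mathbb Q[N],\qquad \chi_{\mathfrak D}(\lambda)=C\in\mathbb Q[s,p].$$
Here $A$ and $B$ have degree at most $n$, $A$ has the parity of $n$, and $C$ is homogeneous of degree $n$.

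We allow diagrams to have coefficients in $S$. These are evaluated at the triple of the algebra under consideration.

## 3. Short cycles

A *wheel* is a cycle with one leg, or spoke, at each vertex.

**Lemma 1.** *Let $D$ be a connected diagram with $\ell\ge1$ loops.*

*(a) $D$ is a combination of wheels with some spokes joined in pairs.*

*(b) For $2\le j\le\ell$, $D$ is a combination of diagrams $T*R$. Here $R$ is connected with $\ell-j+1$ loops, and $T$ is a tree with $j$ legs, all glued to $R$.*

*(c) If $\ell\ge2$, $D$ is a combination of wheels with one $\ell$-legged tree glued to $\ell$ of the spokes.*

*Proof.* (a) Choose a cycle. If it misses a vertex, apply STU to an edge joining it to such a vertex. This lengthens the cycle in both terms. Repeat.

(b) For $j=2$, cut an edge on a cycle. To pass from $j$ to $j+1$, put $R$ in the form (a). Choose a spoke glued to $T$ and transfer its vertex from $R$ to $T$. The rest of $R$ is connected and has one loop fewer.

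(c) Take $j=\ell$ in (b) and apply (a) to $R$. ∎

**Lemma 2.** *Every closed connected diagram with at least one and at most 42 vertices lies in the span $Z$ of the connected diagrams having a cycle of length at most 4.*

*Proof.* A diagram with a 5-cycle lies in $Z$. Indeed, its five spokes commute modulo $Z$ by STU, while reversing their order changes the sign by AS.

The lemma is clear for at most four vertices, so fix a number of vertices between 6 and 42. Let $W$ denote any diagram made of a circle, a tripod with its three feet on the circle, and legs on the three resulting arcs. Apply Lemma 1(b) so that $R$ has three loops, and then apply Lemma 1(c) to $R$. It remains to prove that $W*K\in Z$ whenever $K$ is connected.

We use induction on the number $m$ of legs of $W$. An arc with at most two legs lies on a cycle of length at most 5. So assume that every arc has at least three legs; then $m\ge9$.

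By STU and induction, legs on the same arc commute modulo $Z$. Any two legs can therefore be moved to distance at most 2 on the circle, and to distance 1 if they lie on the same arc. Counting the length of the resulting cycle gives:

> $(*)$ We have $W*K\in Z$ if two legs of $W$ end at vertices at distance at most 1 in $K$. For two legs on the same arc, distance 2 suffices.

This settles the case where $K$ is a tree. By Lemma 1(a) it also settles the case where $K$ has one loop.

Otherwise, by Lemma 1(c), take $K$ to be a wheel with $m$ spokes going to $W$ and $j$ spokes going to a tree. The total number of vertices is
$$(m+4)+(m+2j-2)\le42,$$
so $j\le20-m\le m+2$.

The $W$-spokes divide the wheel into $m$ gaps. By $(*)$ we may assume that each gap contains a tree spoke. Then at most two gaps contain more than one. Hence the $W$-spokes fall into at most two strings, in each of which they alternate with single tree spokes.

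For $W$-spokes $a,b$ and a tree spoke $y$, STU gives
$$ayb+bya=aby+yba-[a,[b,y]].$$
All three terms on the right lie in $Z$ by $(*)$. Thus the $W$-spokes in a string can be permuted, up to sign, modulo $Z$.

Of three legs on one arc of $W$, two belong to the same string. Move them to consecutive positions in that string and apply $(*)$. ∎

## 4. The point $(-2,2,0)$

We recall the standard model of $D(2,1;a)$ [K, V]. Let $V_1,V_2,V_3$ be symplectic planes. Put $L_i=\mathfrak{sl}(V_i)$, with standard basis $e_i,h_i,f_i$, and $X=V_1\otimes V_2\otimes V_3$. For $(\alpha_1,\alpha_2,\alpha_3)=(-2,2-\epsilon,\epsilon)$, set
$$\mathfrak D_\epsilon=L_1\oplus L_2\oplus L_3\oplus X .$$
The form is $-\frac2{\alpha_i}\operatorname{tr}xy$ on $L_i$, and the product of the symplectic forms on the odd part $X$. Invariance determines the bracket of odd elements.

The form has a pole at $\epsilon=0$, but the bracket and the Casimir are polynomial in $\epsilon$. At $\epsilon=0$ we obtain
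$$\mathfrak D_0=L_3\ltimes\mathfrak p,\qquad \mathfrak p=L_1\oplus L_2\oplus X\cong\mathfrak{psl}(2|2).$$
The quotient map $\mathfrak{sl}(2|2)\to\mathfrak p$ sends the two diagonal copies of $\mathfrak{sl}_2$ to $L_1$ and $L_2$. It extends to a homomorphism
$$\pi:\mathfrak{gl}(2|2)\to\mathfrak D_0,\qquad \tfrac12\operatorname{diag}(1,1\,|-1,-1)\mapsto h_3 .$$
This carries the Casimir of $\mathfrak{gl}(2|2)$ to that of $\mathfrak D_0$, which is the Casimir of $\mathfrak p$.

**Lemma 3.** *Let $R$ be a connected diagram with at least one loop. Its form on $\mathfrak D_\epsilon$ is polynomial in $\epsilon$. The value $R_0$ at $\epsilon=0$ satisfies*
$$R_0(\pi x_1,\dots,\pi x_m)=R_{\mathfrak{gl}(2|2)}(x_1,\dots,x_m)$$
*whenever some $x_i$ lies in $\mathfrak{sl}(2|2)$.*

*Proof.* By Lemma 1(a), the form is a combination of expressions $\operatorname{str}(\operatorname{ad}z_1\cdots\operatorname{ad}z_q)$, with $\Omega$ substituted for some pairs of arguments. These are polynomial in $\epsilon$.

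If some $x_i\in\mathfrak{sl}(2|2)$, both supertraces reduce to the supertrace on $\mathfrak p$. This is because $x_i$ acts as zero on $\mathfrak D_0/\mathfrak p$, on $\mathfrak{gl}(2|2)/\mathfrak{sl}(2|2)$ and on the scalar matrices. ∎

Consider the four-legged diagrams
$$H=\langle[x_1,x_2],[x_3,x_4]\rangle,\qquad J=\langle x_1,x_4\rangle\langle x_2,x_3\rangle-\langle x_1,x_3\rangle\langle x_2,x_4\rangle .$$
Call $K$ *balanced* if, like these, it is antisymmetric in legs $1,2$, antisymmetric in legs $3,4$, and symmetric under exchange of the two pairs. Averaging makes any $K$ balanced without changing $H*K$.

Put $\mathbf v_i=(e_i,f_i,e_i,f_i)$ in $\mathfrak D_\epsilon$, and $\mathbf v=(E_{12},E_{21},E_{12},E_{21})$ in $\mathfrak{sl}_N$.

**Lemma 4.** *Let $K$ be a balanced combination of connected four-legged diagrams. Then*
$$(N+1)\,\chi_{\mathfrak{sl}}(H*K)+N\,\chi_{\mathfrak{sl}}(J*K)=N(N+2)\,K(\mathbf v),\tag{1}$$
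$$(2+\epsilon)\,\chi_{\mathfrak D}(H*K)=2\epsilon\,K(\mathbf v_1)+\epsilon^2K(\mathbf v_3).\tag{2}$$

*Proof.* In each case we show that the form $K$ is a combination of $H$ and $J$, and check the identity on these two forms.

(1) On $\mathfrak{sl}_N$, $K$ is a combination of monomials $\operatorname{tr}(x_ix_jx_kx_l)$ and $\operatorname{tr}(x_ix_j)\operatorname{tr}(x_kx_l)$. Balancing sends the first kind to $\pm H/4$ or $0$, and the second kind to $\pm J/2$ or $0$. With $d=N^2-1$, the values are
$$H*H=4N^2d,\quad H*J=4Nd,\quad J*J=2d(d-1),\quad H(\mathbf v)=2,\quad J(\mathbf v)=1 .$$
Since $\chi_{\mathfrak{sl}}$ is the closed value divided by $2Nd$, identity (1) follows.

(2) Let $\epsilon\ne0,2$. Use $J$ to regard $K$ as an endomorphism of the module $\bigwedge^2\mathfrak D_\epsilon$, and let $M$ be the kernel of the bracket. Under $L_1\oplus L_2\oplus L_3$, the even and odd parts of $\bigwedge^2\mathfrak D_\epsilon$ are
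$$\bigoplus_{i<j}(L_i\otimes L_j)\ \oplus\ \bigoplus_i L_i^{\oplus2}\ \oplus\ (L_1\otimes L_2\otimes L_3)\qquad\text{and}\qquad\bigoplus_i (L_i\otimes X).$$
Here $L_i\otimes X\cong X\oplus Z_i$, and $X,Z_1,Z_2,Z_3$ are pairwise non-isomorphic simple modules.

By multiplicity one, $K$ acts on $L_i\otimes L_j$ by a scalar. It acts by the same scalar on $M_{ij}=X\cdot(L_i\otimes L_j)$. This space lies in
$$M\cap\big((L_i\oplus L_j)\otimes X\big)\cong Z_i\oplus Z_j\oplus X .$$
It projects onto both $L_i\otimes X$ and $L_j\otimes X$, so it equals that intersection. The three spaces $M_{ij}$ therefore overlap pairwise and span the odd part of $M$. Hence $K$ acts on that odd part by a single scalar $\mu$.

The submodule $(K-\mu)M$ is purely even, so $X$ and $[X,X]=\bigoplus L_i$ act trivially on it. The decomposition above has no trivial summand, so $(K-\mu)M=0$. Thus $K-\mu J$ descends to an invariant form on the simple algebra $\bigwedge^2\mathfrak D_\epsilon/M=\mathfrak D_\epsilon$. It is therefore a multiple of $H$.

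The number $\chi_{\mathfrak D}(H*K)$ is read off by deleting one vertex of $H$, so it depends only on the form $K$, and linearly. It is $0$ for $K=H$ and $2$ for $K=J$, because $H*H=2\hat t\theta$ and $H*J=2\theta$. Since $H(\mathbf v_i)=-4/\alpha_i$ and $J(\mathbf v_i)=4/\alpha_i^2$, identity (2) follows. ∎

All $O$-terms below refer to expansions at zero.

**Corollary 5.** *Let $\lambda\in\Lambda_n$. If $n\ge1$, then $\chi_{\mathfrak{sl}}(\lambda)=O(N)$ and $\chi_{\mathfrak D}(\lambda)=O(\epsilon)$. If $n\ge2$, there is a number $r$ such that*
$$\chi_{\mathfrak{sl}}(\lambda)=2rN+O(N^2),\qquad\chi_{\mathfrak D}(\lambda)=r\epsilon+O(\epsilon^2).$$

*Proof.* By Lemma 3, $\lambda(e_3,f_3,h_3)=-4\chi_{\mathfrak D}(\lambda)/\epsilon$ is polynomial in $\epsilon$. So $\chi_{\mathfrak D}(\lambda)$ vanishes at $0$. Applying Lemma 3 to $\lambda(e_1,f_1,h_1)$ shows that $\chi_{\mathfrak{sl}}(\lambda)$ does too.

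For $n\ge2$, Lemma 1(b) with $j=4$ writes the closed diagram $\lambda$ as $H*K$. Here $K$ is a balanced combination of connected diagrams with $n-1$ loops. By (F3) and Lemma 3, $K(\mathbf v)$ and $K(\mathbf v_1)$ have the same constant term $r$, and $K(\mathbf v_3)$ is polynomial. Also $\chi_{\mathfrak{sl}}(J*K)=O(N)$ by the first part. Now apply (1) and (2). ∎

## 5. The infinite families

Call $P\in S_n$ a *classical interpolant* of $\lambda\in\Lambda_n$ if it gives $\chi_L(\lambda)$ for the first four rows of the table. Put
$$\omega=(t+\alpha)(t+\beta)(t+\gamma),\qquad P_{\mathfrak{sl}}=(\alpha+\beta)(\beta+\gamma)(\gamma+\alpha).$$
Let $P_{\mathfrak{osp}}$ be the product of the six forms obtained from $\alpha+2\beta$ by permuting the variables. The polynomial
$$\Pi=t\,\omega\,P_{\mathfrak{sl}}P_{\mathfrak{osp}}\in S_{13}$$
vanishes on those four rows.

**Proposition 6.** *Every $\lambda\in\Lambda_n$ has a classical interpolant.*

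*Proof.* Since $\Lambda_0=\mathbb Q$ and $\Lambda_1=\mathbb Q\hat t$, assume $n\ge2$. Subtracting a multiple of $\hat t^{\,n}$, assume also that $\chi_{\mathfrak{sl}_2}(\lambda)=0$. The polynomials of (F4) satisfy
$$\begin{gathered}B(2)=C(-2,4,-2),\qquad B(6)=A(4),\qquad B(0)=(-2)^nA(1),\\ B(-4)=(-2)^nB(5),\qquad [N^n]A=[N^n]B.\end{gathered}\tag{3}$$
The first four conditions come from the isomorphisms
$$\mathfrak{osp}(4|2)\cong D(2,1;1),\quad \mathfrak{so}_6\cong\mathfrak{sl}_4,\quad \mathfrak{osp}(2|2)\cong\mathfrak{sl}(2|1),\quad \mathfrak{sp}_4\cong\mathfrak{so}_5 .$$

For the fifth, the closed values $2N(N^2-1)A$ and $N(N-1)(N-2)B$ are signed sums over thickenings of the diagram, with a factor $N$ for each boundary circle [BN]. The power $N^{n+3}$ comes exactly from the planar thickenings. The first sum counts each of these twice, once for each orientation, and the second counts it once.

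Each condition in (3) compares values at two triples that agree up to order and scale; for the last, the triple is $(0,0,1)$. So it survives subtraction of an element of $S_n$. It also survives, with $n$ lowered, division by a homogeneous element of $S$ that is nonzero at the triple concerned.

We now divide three times. A polynomial of negative degree is understood to be zero.

*Division by $\omega$.* On the three families, $\omega$ restricts to
$$2N(N^2-4),\qquad 2(N-3)(N-4)(N+2),\qquad p .$$
These divide $A,B,C$ respectively. This follows from Corollary 5, the parity of $A$, and the isomorphisms $\mathfrak{so}_3\cong\mathfrak{sp}_2\cong\mathfrak{sl}_2$ and $\mathfrak{so}_4\cong\mathfrak{sl}_2^{\oplus 2}$. Call the quotients $A_1,B_1,C_1$. Since $p=-4\epsilon+O(\epsilon^2)$, Corollary 5 gives
$$A_1(0)=-r/4=C_1(-2,2,0).$$

*Division by $t$.* Regard $C_1$ as an element of $S$ and subtract its restrictions from $A_1$ and $B_1$. The differences vanish at $N=0$ and $N=2$ respectively, so they are divisible by the restrictions of $t$. Call the quotients $A_2,B_2$.

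*Division by $P_{\mathfrak{sl}}$.* On the $\mathfrak{sl}$ line, $t=N$ and $s=-4$. By parity, $A_2$ is the restriction of some $U\in S_{n-4}$. By (3), $B_2-U$ vanishes at $N=0$ and $N=6$ and has degree at most $n-5$. Divide it by $P_{\mathfrak{sl}}(-2,4,N-4)=2N(N-6)$. The quotient $B_3$ has degree at most $m=n-7$ and satisfies $B_3(-4)=(-2)^mB_3(5)$.

For $m\ge1$, the polynomials with these two properties form a space of dimension $m$. It contains the restriction of $S_m$ to the $\mathfrak{osp}$ line. The kernel of restriction is $P_{\mathfrak{osp}}S_{m-6}$, so the image has dimension $\dim S_m-\dim S_{m-6}=m$. Hence $B_3$ is the restriction of some $V\in S_m$. This is also clear for $m\le0$.

The required interpolant is $\omega\big(C_1+t(U+P_{\mathfrak{sl}}V)\big)$. ∎

## 6. The square relation

We need the easy half of Chevalley's restriction theorem, in a form that covers $\mathfrak D_0$ and $\mathfrak{osp}(1|2)$.

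**Lemma 7.** *Let $\mathfrak g=\mathfrak h\oplus\bigoplus_\rho\mathbb Ce_\rho$ be a root decomposition with one-dimensional root spaces and $[e_{-\rho},e_\rho]\neq0$ for every root $\rho$. Then the projection $S(\mathfrak g)^{\mathfrak g}\to S(\mathfrak h)$ is injective.*

*Proof.* Grade $S(\mathfrak g)$ by the number of root vectors. Suppose that a nonzero invariant $F$ has lowest term $F_j$ with $j>0$. The part of degree $j-1$ of the equation $e_{-\rho}F=0$ is $[e_{-\rho},e_\rho]\,\partial F_j/\partial e_\rho=0$. So all these derivatives vanish, a contradiction. ∎

Let $w$ be the symmetrised four-spoked wheel and $g$ the symmetrised pair of edges. As quartic forms,
$$w(x)=\operatorname{str}(\operatorname{ad}x)^4,\qquad g(x)=\langle x,x\rangle^2 .$$
Put
$$Q=w-kg,\qquad k=\tfrac13t^2-\tfrac32s .$$
We first recall the well-known identity
$$Q=0\quad\text{for }\ \mathfrak{osp}(1|2),\ \mathfrak{sl}_2,\ \mathfrak{sl}_3,\ G_2,\ F_4,\ E_6,\ E_7,\ E_8,\tag{4}$$
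taken with the triples $\mathbf x(t)$ for $t=\frac32,2,3,4,9,12,18,30$.

In these algebras every invariant quartic is a multiple of $g$; for $\mathfrak{osp}(1|2)$ this follows from Lemma 7. So it suffices to evaluate at the coroot $h$ of the highest root, for which $\langle h,h\rangle=2$. The eigenvalues of $\operatorname{ad}h$ are $\pm2$, once each, and otherwise $0,\pm1$. Hence $w(h)=\operatorname{str}(\operatorname{ad}h)^2+24=4t+24$. Since $k(\mathbf x(t))=t+6$, this proves (4).

**Proposition 8.** *Let $D$ be a connected diagram with four legs and $n-2$ loops. Let $P$ and $P'$ be classical interpolants of $w*D\in\Lambda_n$ and $g*D\in\Lambda_{n-2}$. Then there is $Y\in S_{n-13}$ such that $P-kP'=\Pi Y$ on the plane $\gamma=2\alpha+2\beta$.*

*Proof.* Put $G=P-kP'$. The plane contains the line $\mathbf x(t)$, and restriction to the plane maps $S$ onto the symmetric polynomials in $\alpha,\beta$. On the plane,
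$$\Pi=20(\alpha+\beta)^3q_1^2q_2q_3q_4,\qquad q_j=\big(j\alpha+(j+1)\beta\big)\big((j+1)\alpha+j\beta\big).$$
The factor $q_j$ vanishes at $\mathbf x(6/j)$. By symmetry in $\alpha,\beta$, it suffices to show that $G(\mathbf x(t))$ vanishes at $t=3,2,\frac32$, vanishes to order two at $t=6$, and vanishes to order three at $t=0$.

The first three zeros follow from (4) and (F2), since $t\operatorname{sdim}L\ne0$ in those cases. For the others, write $\tau_j=\operatorname{str}x^j$.

**The double zero at $t=6$.** On $\mathfrak{so}_N$, summing over the roots gives $w=(N-8)\tau_4+3\tau_2^2$. Therefore
$$Q=(N-8)\Big(\tau_4-\frac{N-5}{12}\,\tau_2^2\Big).$$
At $N=8$, the second factor restricts on the Cartan subalgebra to the harmonic polynomial $2\sum x_i^4-(\sum x_i^2)^2$. Its average over the outer automorphisms is harmonic and invariant under the Weyl group of $F_4$. The invariant quartics of that group are the multiples of $(\sum x_i^2)^2$, which is not harmonic. So the average is zero.

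The form $D$ is invariant under all automorphisms. Its contraction with the second factor, a polynomial in $N$ by (F3), therefore vanishes at $N=8$. So $G$ and $\partial_\gamma G$ vanish at $(-2,4,4)=\mathbf x(6)$. By symmetry $\partial_\beta G$ vanishes there too, which gives the double zero.

**The triple zero at $t=0$.** We already know that $q_1^2q_2q_3q_4$ divides $G$ on the plane. If $n\le9$, this forces $G=0$ there. It is therefore enough to treat $n\ge7$.

Whenever $n\ge6$, Lemma 1(b) gives $D=H*R$. Here $R$ is a combination of connected eight-legged diagrams with a loop, balanced in the four legs glued to $H$. Put $K=Q*R$ and $D'=J*R$. Then
$$H*K=Q*D,\qquad J*K=Q*D',$$
and $D'$ is a combination of connected diagrams with one loop fewer than $D$. Using Lemma 3, define
$$\phi:S^4\mathfrak D_0\to\mathbb C,\qquad\phi(T)=R_0(T;\mathbf v_1).$$
This functional is invariant under $SL(V_3)$, because that group acts by automorphisms and fixes $L_1$ pointwise. We compute $G$ to second order along two lines.

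*The $\mathfrak{sl}$ line.* Here $w=2N\tau_4+6\tau_2^2$, so
$$Q=N\big(2\tau_4-\tfrac N3\tau_2^2\big).$$
Use the form to regard $2\tau_4$ as an element of $S^4\mathfrak{gl}(2|2)$. Let $T'\in S^4\mathfrak D_0$ be its image under $\pi$, and put $c=\phi(T')$.

The contraction with $R$ can be computed in $\mathfrak{gl}_N$, since $R$ kills scalar matrices. So (F3) and Lemma 3 give $K(\mathbf v)=cN+O(N^2)$. Identity (1) becomes
$$(N+1)\chi_{\mathfrak{sl}}(Q*D)+N\chi_{\mathfrak{sl}}(Q*D')=2cN^2+O(N^3).$$
By Corollary 5, $\chi_{\mathfrak{sl}}(Q*D')=O(N)$. Hence $\chi_{\mathfrak{sl}}(Q*D)=O(N^2)$ for every $D$ with $n\ge6$. For $n\ge7$ this conclusion applies to $D'$ as well, and the same identity gives
$$\chi_{\mathfrak{sl}}(Q*D)=2cN^2+O(N^3).\tag{5}$$

*The $\mathfrak D$ line.* Regard $Q$ as an element of $S^4\mathfrak D_\epsilon$. It is polynomial in $\epsilon$, since the form $w$ and the Casimir are.

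On $\sum x_ih_i$, the even roots are $\pm2x_i$ and the odd roots are $\pm x_1\pm x_2\pm x_3$. Hence
$$w=24\Big(\sum_i x_i^4-2\sum_{i<j}x_i^2x_j^2\Big).$$
Put $y_i=h_i/2$. The form identifies $x_i$ with $-\alpha_iy_i/2$, and $g$ with $(\sum\alpha_iy_i^2)^2$. Since $k=6-3\epsilon+O(\epsilon^2)$, the projection of $Q$ to $S(\mathfrak h)$ is
$$12\epsilon\,(y_1^2-y_2^2)(y_1^2+y_2^2+2y_3^2)+O(\epsilon^2).\tag{6}$$
By Lemma 7, $Q$ vanishes at $\epsilon=0$. So $Q=\epsilon T+O(\epsilon^2)$, where $T$ is $\mathfrak D_0$-invariant.

To compare $T$ with $T'$, evaluate $2\tau_4$ on $\operatorname{diag}(y_3+y_1,\,y_3-y_1\,|\,y_3-y_2,\,y_3+y_2)$. This shows that the projection of $T'$ to $S(\mathbb Ch_1\oplus\mathbb Ch_2\oplus L_3)$ is
$$4(y_1^2-y_2^2)(y_1^2+y_2^2+6y_3^2).$$
Average over $SU(2)\subset SL(V_3)$. This commutes with the projection and replaces $y_3^2$ by $\frac13(y_3^2+e_3f_3)$. Since $T'$ is $\mathfrak p$-invariant, its average is $\mathfrak D_0$-invariant. By (6) and Lemma 7, that average is $T/3$.

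Thus $\phi(T)=3c$, and $K(\mathbf v_1)=3c\epsilon+O(\epsilon^2)$. Also $K(\mathbf v_3)=O(\epsilon)$, by Lemma 3 applied to $R$. Identity (2) gives
$$\chi_{\mathfrak D}(Q*D)=3c\epsilon^2+O(\epsilon^3).\tag{7}$$

*Conclusion.* Use $(t,\gamma)$ as coordinates on the plane of triples $(-2,\,2+t-\gamma,\,\gamma)$, and consider
$$G-c\,(t+\gamma)(3\gamma-2t).$$
By (5) and (7), it vanishes to order three at the origin along the lines $\gamma=t$ and $t=0$. The same holds along the $\mathfrak{sl}_2$ line $\gamma=-t$, where $P$ and $P'$ are constant multiples of $t^n$ and $t^{n-2}$.

A nonzero binary form of degree at most two cannot vanish on three distinct lines. So the displayed polynomial has no terms of degree less than three. The line $\mathbf x(t)$ is $3\gamma=2t$, and therefore $G(\mathbf x(t))=O(t^3)$. ∎

## 7. Proof of the theorem

We first treat the algebras in the table, by induction on $n$. The cases $n\le1$ are clear.

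**Degrees $n\le20$.** By Lemma 2 we may assume that $\lambda$ is a closed diagram with a cycle of length at most 4.

If it has a cycle of length at most 3, then $\lambda\in\hat t\Lambda$ by (F1). The same holds if it has a square with disconnected complement, since some component of the complement then has at most two legs. Induction covers these cases.

Otherwise $\lambda$ is a square glued to a connected diagram $D$. By STU, the square differs from $w$ by diagrams containing a triangle. So we may assume that $\lambda=w*D$.

By induction, choose $P'$ giving $\chi_L(g*D)$ for the whole table. Take a classical interpolant $P$ of $\lambda$, and take $Y$ as in Proposition 8. Then $P-\Pi Y$ is still a classical interpolant. At an exceptional algebra $L$ its value is $k\,\chi_L(g*D)$, which equals $\chi_L(w*D)$ by (4).

**Degrees $n\ge21$.** Take a classical interpolant $P$. At the five exceptional triples, $\Pi$ is nonzero by its factorisation in §6. The values of
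$$\frac s{t^2}=\frac29-\frac2{3t}-\frac4{t^2}$$
at these triples are distinct, and the values $\chi_L(\lambda)$ are rational. By Lagrange interpolation, there is a rational polynomial $F$ of degree at most 4 such that
$$P+\Pi\,t^{\,n-13}F(s/t^2)$$
takes the five required values. This lies in $S_n$ because $n-13\ge8$, and it is still a classical interpolant.

**The algebras $G(3)$ and $F(4)$.** Let $x$ be a root vector for an isotropic odd root $\rho$. Then $\operatorname{ad}x$ is a differential on $L$, compatible with the bracket, the form and the Casimir. Let $L_x$ be its homology. By the Künneth formula, every identity between tensors built from these operations passes from $L$ to $L_x$.

We have $G(3)_x=\mathfrak{sl}_2$ and $F(4)_x=\mathfrak{sl}_3$ [DS, GHSS]. Indeed, $[x,e_{-\rho}]$ acts as zero on homology, so only its centraliser contributes. Listing the roots orthogonal to $\rho$ shows that this centraliser is $\mathfrak{gl}(1|1)\oplus\mathfrak{sl}_2$, respectively $\mathfrak{gl}(1|1)\oplus\mathfrak{sl}_3$. The summand $\mathfrak{gl}(1|1)$ is acyclic.

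Hence $\chi_L=\chi_{L_x}$, and every triple admissible for $L$ is admissible for $L_x$. The polynomial already constructed therefore works for these two algebras as well. ∎
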